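\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*),align=left}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rc}{{}^{\rho}\widetilde{\R}}
\newcommand{\gsf}{{}^{\rho}\mathcal{GC}^{\infty}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Jacobi's theorem for GF]{A short proof of Jacobi's theorem for
generalized functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jacobi's theorem on conjugate points for generalized
smooth functions, due to Lecke, Luperi Baglini and Giordano. The proof
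consists of one explicit variation and one application of Gronwall's
inequality. It works in every dimension, for every gauge, and on intervals of
finite or infinite length. The logarithmic assumption of the original
statement needs a correction: two examples show that the statement is false
as printed. Our version contains every case in which the original argument is
valid.
\end{abstract}

\maketitle

\section{Introduction and motivations}

Variational problems with distributional data require a nonlinear theory of
generalized functions. A calculus of variations was developed for Colombeau
algebras in \cite{KKO}, and for generalized smooth functions (GSF) in
\cite{LLG}; see \cite{FGBL} for higher order problems. The principal result of
\cite{LLG}, which has no counterpart in \cite{KKO}, is Jacobi's theorem
\cite[Sec.~6.1]{LLG}. It asserts that $u$ is not a local minimizer of
$\int_a^bF(t,u,\dot u)\,\dd t$ if some $a'\in(a,b)$ is conjugate to $a$, the
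matrix $F_{\dot u\dot u}$ is invertible along $u$, and the coefficients of the
Jacobi equation $\ddot\eta=\xi\eta+\vartheta\dot\eta$ satisfy
\begin{equation}\label{eq:old}
\int_{a'}^t\xi=O_\R(\log\dd\rho),\qquad
\int_{a'}^t\vartheta=O_\R(\log\dd\rho)\qquad\forall t\in[a,a'].
\end{equation}

Our aim is to prove this theorem by simpler means. We cannot prove it word for
word, because \emph{under assumption \eqref{eq:old} alone it is false}, even
for a scalar quadratic Lagrangian on $[-1,2]$. Two changes repair it: the
first integral in \eqref{eq:old} has to be multiplied by $a'-a$, which costs
nothing if this length is finite, and in the second one $\vartheta$ has to be
replaced by $|\vartheta|$. We show that neither change can be omitted. The
other assumptions and the conclusion stay as they are.

Section \ref{sec:basic} recalls the language of GSF, and Section
\ref{sec:second} deals with the sign of the second variation. Jacobi's theorem
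is Thm.~\ref{thm:jacobi} in Section \ref{sec:jacobi}. The two examples, on
which the proof does not depend, are in Section \ref{sec:examples}. No
variational result of \cite{LLG} is used.

The only earlier proof for GSF that we know is that of \cite{LLG}. It follows
\cite[Thm.~1.3.4]{JJ}, whose method goes back to Bliss \cite{Bli}: a Jacobi
field extended by zero minimizes the accessory integral, and a regularity
theorem shows that it has no corner. We adapt instead the older argument of
Schwarz (see \cite[\S16]{Bol}), familiar from Riemannian geometry, which adds
a small multiple of a fixed curve to the extended field. The two proofs
compare as follows.
\begin{enumerate}
\item We round off the corner on an interval of length $s^2$, where $s$ is the
size of Schwarz's perturbation. The resulting error is absorbed in a term that
is already present. Hence we need neither piecewise GSF nor a differential and
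integral calculus for them.
\item The absence of a corner is read off from a single inequality,
\eqref{eq:main}. This replaces the fundamental lemma, the Euler-Lagrange
equations of the accessory problem, the inverse and implicit function theorems
for GSF, and the regularity lemma of \cite{LLG}.
\item We do not solve any differential equation; we only estimate the given
Jacobi field. The use of Gronwall's inequality under logarithmic bounds is
standard in Colombeau theory, see \cite[Sec.~1.5]{GKOS} and \cite{KOSV}. To
keep the signed integral of $\xi$, we borrow the quasi-derivative used for
singular Sturm-Liouville operators, see \cite{SS}.
\end{enumerate}

\section{Basic notions}\label{sec:basic}

\subsubsection*{The ring of scalars}

Fix a gauge, i.e.~a net $(\rho_\eps)_{\eps\in(0,1]}$ with $\rho_\eps\to0^+$. A
real net $(x_\eps)$ is \emph{moderate} if $x_\eps=O(\rho_\eps^{-n})$ for some
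$n\in\N$, and \emph{negligible} if $x_\eps=O(\rho_\eps^{n})$ for all $n\in\N$.
The ring $\rc$ consists of the classes $x=[x_\eps]$ of moderate nets modulo
negligible ones. We write $x\le y$ if $x_\eps\le y_\eps$ for suitable
representatives, and $x<y$ if moreover $y-x$ is invertible. With
$\dd\rho:=[\rho_\eps]$, the latter means that $y-x\ge\dd\rho^n$ for some $n$.
The intervals $[a,b]$, $(a,b)\subseteq\rc$ refer to these relations. Euclidean
norms of vectors and operator norms of matrices are taken $\eps$-wise. We set
\[
L:=-\log\dd\rho=[-\log\rho_\eps]>0,
\]
and $x=O_\R(y)$ means that $|x|\le C|y|$ for some \emph{real} $C$.

The letter $s$ always stands for $\dd\rho^k$, with $k\in\N$ large. We denote
by $O(s^n)$ any quantity whose norm is at most $Ms^n$, where $M\in\rc$ does
not depend on $k$ or on the time $t$. If $x$, $M\in\rc$ do not depend on $k$,
then
\begin{equation}\label{eq:limit}
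x\le Ms\ \text{ for all large }k\quad\Longrightarrow\quad x\le0,
\end{equation}
because moderateness of $M$ makes $\max(x_\eps,0)$ negligible.

\subsubsection*{Generalized smooth functions}

A map $f:X\to\rc^d$, where $X\subseteq\rc^n$, is a GSF, written
$f\in\gsf(X,\rc^d)$, if there is a net
$f_\eps\in\mathcal C^\infty(\R^n,\R^d)$ such that, for all $[x_\eps]\in X$,
every $(\partial^\alpha f_\eps(x_\eps))$ is moderate and
$f([x_\eps])=[f_\eps(x_\eps)]$. Compositions, derivatives and integrals of GSF
are computed on defining nets,
e.g.~$\int_a^bf=\bigl[\int_{a_\eps}^{b_\eps}f_\eps\bigr]$, and so they obey
the usual rules of calculus; see \cite{GKV} and \cite[Sec.~2]{FGBL}.

The following standard observation turns pointwise information into uniform
bounds.

\begin{lem}\label{lem:max}
Let $K=\prod_i[a_i,b_i]\subseteq\rc^n$ and
$K_\eps=\prod_i[a_{i\eps},b_{i\eps}]\subseteq\R^n$, where
$a_{i\eps}\le b_{i\eps}$. If $(f_\eps)$ defines a GSF $f$ on $K$, then
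$(\max_{K_\eps}|f_\eps|)$ is moderate, and its class $\max_K|f|$ equals
$|f(\bar x)|$ for some $\bar x\in K$. In particular, this net is negligible if
$f=0$ on $K$.
\end{lem}

\begin{proof}
Take $\bar x=[\bar x_\eps]$, where $\bar x_\eps$ maximizes $|f_\eps|$ on
$K_\eps$.
\end{proof}

Consequently $\int_a^b|f|:=\bigl[\int_{a_\eps}^{b_\eps}|f_\eps|\bigr]$ is well
defined, and
$\bigl|\int_a^bf\bigr|\le\int_a^b|f|\le(b-a)\max_{[a,b]}|f|$.

\section{Second variation and minimizers}\label{sec:second}

From now on, $a<b$ are in $\rc$, $F\in\gsf([a,b]\times\rc^d\times\rc^d,\rc)$,
$u\in\gsf([a,b],\rc^d)$, and
\[
I(u):=\int_a^bF(t,u,\dot u)\,\dd t.
\]
We denote by $\gsf_0$ the set of all $x\in\gsf([a,b],\rc^d)$ with
$x(a)=x(b)=0$, and we put $\|x\|_m:=\max_{n\le m,\,i\le d}\max_{[a,b]}
|(x^i)^{(n)}|$.

\begin{defn}
The curve $u$ is a \emph{local minimizer} of $I$ if there are $r\in\rc_{>0}$
and $m\in\N$ such that $I(u+x)\ge I(u)$ for all $x\in\gsf_0$ with $\|x\|_m<r$.
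\end{defn}

Consider the matrices $P:=(F_{\dot u^i\dot u^j})$, $R:=(F_{\dot u^iu^j})$ and
$S:=(F_{u^iu^j})$, evaluated at $(t,u(t),\dot u(t))$. They define a symmetric
bilinear expression $\psi$ and the second variation $Q$:
\[
\psi(x,y):=(P\dot x+Rx)\cdot\dot y+(R^{T}\dot x+Sx)\cdot y,\qquad
Q(x):=\int_a^b\psi(x,x)\,\dd t.
\]

\begin{lem}\label{lem:second}
If $u$ is a local minimizer of $I$, then $Q(x)\ge0$ for all $x\in\gsf_0$.
\end{lem}

\begin{proof}
The points $(t,u\pm sx,\dot u\pm s\dot x)$ lie in a box independent of $k$, on
which Lem.~\ref{lem:max} bounds the third derivatives of $F_\eps$. For $k$
large we have $\|sx\|_m<r$, so the classical Taylor formula for $F_\eps$ gives
\[
0\le I(u+sx)+I(u-sx)-2I(u)=s^2Q(x)+O(s^3).
\]
Divide by $s^2$ and apply \eqref{eq:limit} to $-Q(x)$.
\end{proof}

\section{Jacobi fields}\label{sec:jacobi}

\begin{defn}
Let $a'\in(a,b)$. A \emph{Jacobi field on $[a,a']$} is a curve
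$\eta\in\gsf([a,a'],\rc^d)$ such that $\eta(a)=\eta(a')=0$ and
\begin{equation}\label{eq:jacobi}
\frac{\dd}{\dd t}(P\dot\eta+R\eta)=R^{T}\dot\eta+S\eta.
\end{equation}
The point $a'$ is \emph{conjugate to $a$} if some Jacobi field does not vanish
identically on $[a,a']$.
\end{defn}

The next lemma contains the whole variational argument. It assumes neither
growth conditions nor invertibility of $P$.

\begin{lem}\label{lem:key}
If $u$ is a local minimizer of $I$ and $a'\in(a,b)$, then every Jacobi field
$\eta$ on $[a,a']$ satisfies $P(a')\dot\eta(a')=0$.
\end{lem}

\begin{proof}
Set $p:=P\dot\eta+R\eta$, so that $p(a')=P(a')\dot\eta(a')$. By
\eqref{eq:jacobi}, for every GSF $y$ we have
\begin{equation}\label{eq:exact}
\psi(\eta,y)=\frac{\dd}{\dd t}(p\cdot y)\quad\text{on }[a,a'].
\end{equation}
Fix an ordinary smooth function $\chi:\R\to[0,1]$ that equals $0$ on
$(-\infty,0]$ and $1$ on $[1,+\infty)$, and define
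\[
\phi(t):=-\frac{(t-a)(b-t)}{(a'-a)(b-a')}\,p(a'),\qquad
\nu(t):=\chi\Bigl(\frac{a'-t}{s^2}\Bigr)\eta(t).
\]
The net $\chi\bigl((a'_\eps-t)\rho_\eps^{-2k}\bigr)\eta_\eps(t)$ vanishes for
$t\ge a'_\eps$, so it defines $\nu$ as a GSF on all of $[a,b]$. We have
$\nu=\eta$ on $[a,a'-s^2]$ and $\nu=0$ on $[a',b]$. Thus $\nu$,
$\phi\in\gsf_0$.

On the remaining interval $[a'-s^2,a']$, the equality $\eta(a')=0$ gives
$|\eta|\le s^2\max_{[a,a']}|\dot\eta|$, and hence
$|\dot\nu|\le(1+\max|\chi'|)\max_{[a,a']}|\dot\eta|$. Therefore both
$\psi(\nu,\nu+2s\phi)$ and $\psi(\eta,\eta+2s\phi)$ are $O(1)$ on this
interval, whose length is $s^2$. Using Lem.~\ref{lem:second} and
\eqref{eq:exact}, we get
\begin{equation}\label{eq:main}
\begin{aligned}
0\le Q(\nu+s\phi)&=\int_a^{a'}\psi(\nu,\nu+2s\phi)\,\dd t+s^2Q(\phi)\\
&=\int_a^{a'}\psi(\eta,\eta+2s\phi)\,\dd t+O(s^2)\\
&=\bigl[p\cdot(\eta+2s\phi)\bigr]_a^{a'}+O(s^2)=-2s\,|p(a')|^2+O(s^2).
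\end{aligned}
\end{equation}
Dividing by $s$ and applying \eqref{eq:limit}, we find $|p(a')|^2=0$. A net
with negligible square is negligible, so $p(a')=0$.
\end{proof}

\subsection{Conjugate points and Jacobi's theorem}

If $\det P(t)$ is invertible for all $t\in[a,a']$, then $P^{-1}$ is a GSF by
Cramer's rule, and \eqref{eq:jacobi} becomes
\begin{equation}\label{eq:normal}
\ddot\eta=\xi\eta+\vartheta\dot\eta,\qquad
\xi:=P^{-1}(S-\dot R),\quad\vartheta:=P^{-1}(R^{T}-R-\dot P).
\end{equation}
These are the coefficients of \cite{LLG}, except that the notation there does
not distinguish $R$ from $R^T$. The term $R^T-R$ vanishes if $d=1$, but it is
part of the equation in general.

We use the classical Gronwall inequality in this form: if $y$, $\kappa\ge0$
are continuous on a real interval $[\alpha,\beta]$, $n\in\R_{\ge0}$, and
$y(t)\le n+\int_t^\beta\kappa y$ for all $t$, then
$y\le n\exp\int_\alpha^\beta\kappa$.

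\begin{thm}[Jacobi]\label{thm:jacobi}
Let $a<a'<b$ in $\rc$ and $\ell:=a'-a$. Let
$F\in\gsf([a,b]\times\rc^d\times\rc^d,\rc)$ and $u\in\gsf([a,b],\rc^d)$.
Assume that
\begin{enumerate}
\item\label{h:conj} $a'$ is conjugate to $a$;
\item\label{h:inv} $\det F_{\dot u\dot u}(t,u(t),\dot u(t))$ is invertible for
all $t\in[a,a']$;
\item\label{h:log} $\int_a^{a'}|\vartheta|=O_\R(L)$, and at least one of the
following holds:
\[
\text{\emph{(a)}}\ \ \ell\int_{a'}^t\xi=O_\R(L)\quad\forall t\in[a,a'];
\qquad\quad
\text{\emph{(b)}}\ \ \ell\int_a^{a'}|\xi|=O_\R(L^2).
\]
\end{enumerate}
Then $u$ is not a local minimizer of $I$. That is, for all $r\in\rc_{>0}$ and
$m\in\N$ there is a GSF $v$ with the same boundary values as $u$ such that
$\|v-u\|_m<r$ and $I(u)\not\le I(v)$.
\end{thm}

\begin{proof}
Suppose that $u$ is a local minimizer, and let $\eta$ be any Jacobi field on
$[a,a']$. By Lem.~\ref{lem:key} and \ref{h:inv}, we have
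$\eta(a')=\dot\eta(a')=0$. We show that $\eta=0$, which contradicts
\ref{h:conj}.

Put $W(t):=\int_{a'}^t\xi$ in case (a), and $W:=0$ in case (b). By \ref{h:log}
and Lem.~\ref{lem:max}, there is $C\in\R_{>0}$ such that, with
$\lambda:=CL/\ell$,
\begin{equation}\label{eq:bounds}
\max_{[a,a']}|W|\le\lambda,\qquad\int_a^{a'}|\xi-\dot W|\le\lambda L,\qquad
\int_a^{a'}|\vartheta|\le CL.
\end{equation}
The curve $z:=\dot\eta-W\eta$ vanishes at $a'$, and \eqref{eq:normal} gives
\begin{equation}\label{eq:z}
\dot z=(\xi-\dot W)\eta+(\vartheta-W)\dot\eta.
\end{equation}

We now pass to defining nets, with $z_\eps:=\dot\eta_\eps-W_\eps\eta_\eps$,
and omit the index $\eps$. The right hand sides in \eqref{eq:bounds} are
invertible, so after doubling $C$ these bounds hold for $\eps$ small. By
Lem.~\ref{lem:max}, \eqref{eq:z} holds up to a uniformly negligible error. Set
$y:=\lambda|\eta|+|z|$. Then $|\eta|\le y/\lambda$ and
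$|\dot\eta|=|z+W\eta|\le y$, so that for $t\in[a,a']$
\[
y(t)\le y(a')+\int_t^{a'}\bigl(\lambda|\dot\eta|+|\dot z|\bigr)
\le n+\int_t^{a'}\kappa y,\qquad
\kappa:=2\lambda+|\vartheta|+\frac{|\xi-\dot W|}{\lambda},
\]
where $n$ is negligible and independent of $t$. By \eqref{eq:bounds},
$\int_a^{a'}\kappa\le(3C+1)L$. Gronwall's inequality yields
$|\eta|\le\lambda^{-1}n\rho^{-(3C+1)}$ on $[a,a']$, and this net is
negligible.
\end{proof}

\begin{rem}\label{rem:compare}
Nothing that the argument of \cite{LLG} establishes is lost.
\begin{enumerate}
\item Both there and here, the growth assumption serves only to deduce
$\eta=0$ from $\eta(a')=\dot\eta(a')=0$. By Lem.~\ref{lem:key},
Thm.~\ref{thm:jacobi} remains true if \ref{h:log} is replaced by this
uniqueness property, or by any condition that implies it.
\item In \cite{LLG}, uniqueness is derived from the solution formula
$\exp\int_{a'}^tA$, where
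$A=\left(\begin{smallmatrix}0&1\\ \xi&\vartheta\end{smallmatrix}\right)$. That
derivation needs two properties which do not follow from \eqref{eq:old}. The
first is $\int_{a'}^tA=O_\R(L)$, which includes $\ell=O_\R(L)$. The second is
that $A(t)$ commutes with $\int_{a'}^tA$. If it does, the upper block rows of
the two products give $\int_{a'}^t\xi=(t-a')\xi(t)$, and likewise for
$\vartheta$. Differentiating, we see that $A$ is constant. The two properties
together therefore imply $\int_a^{a'}|A|=O_\R(L)$.
\item For any $A$, constant or not, $\int_a^{a'}|A|=O_\R(L)$ makes each of
$\ell$, $\int_a^{a'}|\xi|$ and $\int_a^{a'}|\vartheta|$ an $O_\R(L)$. So
assumption \ref{h:log} holds with alternative (b).
\end{enumerate}
\end{rem}

\section{Examples concerning the logarithmic assumption}\label{sec:examples}

A positive function can decay so fast that its boundary values are zero in
$\rc$. Both examples exploit this fact, starting from the Gaussian ground
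state of the harmonic oscillator.

Let $d=1$, let $P>0$ be a GSF on $[a,b]$, and let $\Phi\in\gsf(\rc,\rc)$
satisfy $\Phi\le1$. Put $w:=\dot\Phi$ and
\[
F(t,u,\dot u):=\tfrac12P(t)\bigl(\dot u-w(t)u\bigr)^2.
\]
Since $I\ge0=I(0)$, the curve $u=0$ is a \emph{global minimizer}. Moreover,
$F_{\dot u\dot u}=P$ is invertible on $[a,b]$, $R=-Pw$ and $S=Pw^2$, whence
\begin{equation}\label{eq:coeff}
\vartheta=-\dot P/P,\qquad\xi=\dot w+w^2-w\vartheta.
\end{equation}
The function $\eta:=e^\Phi\in\gsf(\rc,\rc)$ satisfies $\dot\eta=w\eta$, so
both sides of \eqref{eq:jacobi} vanish. In each example we will have
$\eta(0)=1$ and $\eta(a)=\eta(a')=0$, with $a<0<a'$, so that $a'$ is conjugate
to $a$. Once \eqref{eq:old} is checked, all the assumptions of Jacobi's
theorem as printed in \cite{LLG} hold, while its conclusion fails.

\begin{example}[The absolute value of $\vartheta$ is needed]
Take $a=-1$, $a'=1$, $b=2$, $M:=\dd\rho^{-1}$, $N:=M^3$ and
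$V(t):=M^2t^2-M$. Define
\[
\Phi(t):=-\frac{Mt^2}{2}+\frac{\sin Nt}{N},\qquad
\vartheta(t):=(2V(t)+1)\cos Nt,\qquad P(t):=e^{-\int_1^t\vartheta}.
\]
Integration by parts gives $\int_1^t\vartheta=O_\R(M^2/N)=O_\R(\dd\rho)$ on
$[a,b]$. Thus $P$ is a GSF infinitely close to $1$, and $\vartheta=-\dot P/P$.
We have $\eta(\pm1)=0$, because $(e^{-1/(2\rho_\eps)})$ is negligible.
Substituting $w=-Mt+\cos Nt$ in \eqref{eq:coeff}, we obtain
\begin{align*}
\xi&=V-N\sin Nt+Mt(2V-1)\cos Nt-2V\cos^2Nt\\
&=-N\sin Nt+Mt(2V-1)\cos Nt-V\cos2Nt.
\end{align*}
In the last line, the three amplitudes and their derivatives are $O_\R(N)$ on
$[a,b]$. Another integration by parts gives $\int_1^t\xi=O_\R(1)$. Hence both
\eqref{eq:old} and alternative (a) of Thm.~\ref{thm:jacobi} hold.
\end{example}

\begin{example}[The factor $\ell$ is needed]
Choose $T\in\rc$ such that $1\le T\le L$ and $T_\eps^2/L_\eps\to+\infty$,
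e.g.~$T=L$. Take
\[
a'=-a=T/\dd\rho,\qquad b=2a',\qquad P:=1,\qquad
\Phi(t):=-\tfrac12\dd\rho^2t^2.
\]
Then $\eta(a)=\eta(a')=\bigl[\rho_\eps^{T_\eps^2/(2L_\eps)}\bigr]=0$. By
\eqref{eq:coeff}, $\vartheta=0$ and $\xi=\dd\rho^4t^2-\dd\rho^2$. Therefore
$\int_a^{a'}|\xi|\le2T^3\dd\rho$ is infinitesimal, and \eqref{eq:old} holds.

Furthermore, $\ell\int_a^{a'}|\xi|\le4T^4$, and $T_\eps^4/L_\eps^2$ may tend
to infinity as slowly as we like. So $L^2$ in alternative (b) cannot be
replaced by any $\Lambda$ with $\Lambda_\eps/L_\eps^2\to+\infty$.
\end{example}

\section{Conclusions}

Jacobi's theorem for GSF separates into two independent parts.
\begin{enumerate}
\item The variational part, Lem.~\ref{lem:key}, holds for every generalized
Lagrangian. It follows from testing the second variation on the curve
$\nu+s\phi$, which is itself a GSF.
\item The logarithmic assumption is needed only for uniqueness in the Cauchy
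problem for the Jacobi equation. Bounds on the signed integrals
\eqref{eq:old} do not give this uniqueness, whereas assumption \ref{h:log} of
Thm.~\ref{thm:jacobi} does.
\end{enumerate}

\end{document}
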